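# Planar Nerves and the Hilbert Functions of Monomial Curves in Four-Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R=\Bbbk[[\xi^{n_1},\dots,\xi^{n_4}]]$ be the ring of a monomial curve in affine four-space, with Hilbert function $H$, and let $d$ be the least degree of an equation of its tangent cone. It is an old question whether $H$ is non-decreasing. We prove that it is when $d=2$. For arbitrary $d$ we prove that $H(t-1)-H(t)\le d(d-1)$ for all $t$, regardless of the multiplicity. We also prove, with no hypothesis on the curve, that the ideal generated by any three of the four monomials $\xi^{n_i}$ has a non-decreasing Hilbert function. The proofs express $H(t)-H(t-1)$ as an additive index of a filtered simplex. A linear program splits this index into two summands, each computed by open subsets of the plane. The original question remains open for $d\ge3$.

## Introduction

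The *Hilbert function* of an ideal $I$ of finite colength in a local ring is $H_I(t)=\operatorname{length}(I^t/I^{t+1})$. We write $H$ when $I$ is the maximal ideal. Sally [Sa] conjectured that $H$ is non-decreasing for one-dimensional Cohen–Macaulay rings of small embedding dimension. Elias [E] proved this in embedding dimension three, and Gupta and Roberts [GR] found reduced counterexamples in embedding dimension four. For monomial curves, Herzog and Waldi [HW] found a decreasing Hilbert function in embedding dimension ten, and Gorenstein examples appear in [OST]. Four is the first embedding dimension in which the answer for monomial curves is unknown, even for complete intersections; see the discussion of Rossi's problem in [MS].

Several classes of monomial curves in four-space are known to have non-decreasing $H$. They include certain Gorenstein curves and gluings [AM, AMS, K], certain pseudo-symmetric curves [Ş], and curves of small multiplicity [DDM, OT]. The work closest to ours is that of Cortadellas, Jafari and Zarzuela [CJZ], which treats Buchsbaum tangent cones and the balanced case $n_1+n_4=n_2+n_3$.

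Let $\Gamma$ be a numerical semigroup minimally generated by $n_1,\dots,n_4$, listed in any order. Put $x_i=\xi^{n_i}$ and $R=\Bbbk[[x_1,\dots,x_4]]$. Write the associated graded ring of $R$ as $G=\Bbbk[X_1,\dots,X_4]/I^*$, and let $d$ be the initial degree of $I^*$. We prove the following.

- The Hilbert function of the ideal $(x_1,x_2,x_3)$ is non-decreasing (Theorem 3.1).
- For every $t$, one has $H(t-1)-H(t)\le d(d-1)$ (Theorem 4.1(a)).
- If $d=2$, then $H$ is non-decreasing (Theorem 4.1(b)).

The condition $d=2$ says that some sum $n_i+n_j$, possibly with $i=j$, has a second factorization. It includes the balanced case. **We do not settle the monotonicity of $H$ for $d\ge3$.** There we obtain only the bound above.

The main idea is to view $R$ as a module over the first three variables and to replace it by a monomial module that is periodic under a lattice of rank two. The difference $H(t)-H(t-1)$ then counts holes minus bounded components in a growing union of plane triangles. We show that this count is additive in the function that records the growth. We split that function into two summands for which bounded components are absent, or few. The splitting comes from a vertex of a polytope attached to the relations of $\Gamma$.

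Periodic monomial modules and their resolutions are due to Bayer and Sturmfels [BS], and the geometric point of view goes back to Bárány, Howe and Scarf [BHS]. We also use determinants of complexes [GKZ] and McShane's formula for extending a Lipschitz function [M].

Section 1 defines the index and proves its additivity. Section 2 bounds it from below. Section 3 treats the ideal $(x_1,x_2,x_3)$, and Section 4 treats the maximal ideal.

**Convention.** The Hilbert functions considered here do not depend on $\Bbbk$, so we take $\Bbbk$ infinite. Vectors are compared coordinatewise and $\vee$ is the coordinatewise maximum. We write $v^+=v\vee0$ and $v^-=(-v)^+$, for numbers as well as vectors. The symbol $|v|$ denotes the *sum* of the coordinates of $v$, which may be negative.

**Notation.** For $v\in\mathbb Z^4$, let $\bar v=(v_1,v_2,v_3)$. Put
$$L=\{v\in\mathbb Z^4\mid \textstyle\sum n_iv_i=0\},\qquad L_0=\{v\in L\mid v_4=0\}.$$
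We regard $L_0$ as a rank two lattice in $\mathbb Z^3$. A *factorization* of $\gamma\in\Gamma$ is a vector $u\in\mathbb N^4$ with $\sum n_iu_i=\gamma$.

## 1. Periodic monomial modules and an additive index

This section attaches an integer to each suitable filtration of an infinite simplex. Its main result, Proposition 1.3, shows that this integer is additive and that it computes a difference of Hilbert function values.

**Data 1.1.** Let $\Lambda$ be a non-empty set on which $L_0$ acts freely, with finitely many orbits. Let $p:\Lambda\to\mathbb Z^3$ and $\beta:\Lambda\to\mathbb Z$ satisfy
$$p(\lambda+v)=p(\lambda)+v,\qquad \beta(\lambda+v)=\beta(\lambda)+|v|\qquad(v\in L_0).$$
If $z\in\mathbb Z^3$ lies above some $p(\lambda)$, put
$$o(z)=\max\{|z|-\beta(\lambda)\mid p(\lambda)\le z\}.$$
This function is $L_0$-invariant. Let $h(i)$ be the number of classes $z$ modulo $L_0$ with $o(z)=i$, and put $N=h(-1)-h(-2)$.

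For a finite non-empty subset $\sigma$ of $\Lambda$, put
$$p(\sigma)=\bigvee_{\lambda\in\sigma}p(\lambda),\qquad \beta(\sigma)=\max_{\lambda\in\sigma}\beta(\lambda),\qquad \tau(\sigma)=\max\{|p(\sigma)|,\beta(\sigma)\}.$$
The *degree* of $\sigma$ is $(p(\sigma),\beta(\sigma))\in\mathbb Z^4$.

**Definition 1.2.** A *labeling* is an integer-valued function $\Phi(\sigma)$ with two properties. It is a non-decreasing function of the degree of $\sigma$, and $\Phi(\sigma+v)=\Phi(\sigma)+\omega_\Phi(v)$ for some linear form $\omega_\Phi$ on $L_0$. For example, $\tau$ is a labeling.

Let $\Delta(\Phi,\eta)$ be the simplicial complex $\{\sigma\mid\Phi(\sigma)\le\eta\}$, and put
$$\mathbf H_i(\Phi)=\bigoplus_{\eta\in\mathbb Z}H_i(\Delta(\Phi,\eta);\Bbbk).$$
Let $A=\Bbbk[L_0]$, with monomials $\chi^v$. Then $\mathbf H_i(\Phi)$ is an $A[\pi]$-module: $\chi^v$ acts by translation, and $\pi$ acts by the inclusions $\Delta(\Phi,\eta)\subseteq\Delta(\Phi,\eta+1)$. Let $V$ be the discrete valuation ring $A[\pi]_{(\pi)}$. The *index* of $\Phi$ is
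$$\iota(\Phi)=\sum_i(-1)^{i+1}\operatorname{length}_V\big(\mathbf H_i(\Phi)\otimes V\big).$$

**Proposition 1.3.** *Adopt Data 1.1.*

(a) *The index of a labeling is a well-defined integer, and $\iota(\Phi+\Psi)=\iota(\Phi)+\iota(\Psi)$.*

(b) *The numbers $h(i)$ are finite, and $\iota(\tau)=N$.*

*Proof.* Let $P=\Bbbk[y_1,\dots,y_4]$, and let $M$ be the $P$-module generated by the Laurent monomials with exponents $(p(\lambda),\beta(\lambda))$. Embed $L_0$ in $\mathbb Z^4$ by $v\mapsto(v,|v|)$.

By [BS, Theorem 3.2], $L_0$-equivariant $\mathbb Z^4$-graded $P$-modules are equivalent to $\mathbb Z^4/L_0$-graded $P$-modules. The latter grading is positive, because $(n_1-\epsilon,n_2-\epsilon,n_3-\epsilon,\epsilon)$ is orthogonal to $L_0$. Hence $M$ has an equivariant minimal free resolution $C$ with finitely many orbits of basis elements. Choose a set $\mathcal B$ of orbit representatives, and let $i(c)$ be the homological degree of $c\in\mathcal B$.

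The Taylor complex, which is supported on the full simplex on $\Lambda$, also resolves $M$. So $C$ is a direct summand of it. Thus each $c$ has the degree of some $\sigma$, and $p(c)$, $\beta(c)$ and $\Phi(c)$ are defined.

(a) Graded maps and homotopies between the two resolutions preserve the span of the basis elements with label at most $\eta$. Set all $y_j=1$. It follows that $\mathbf H_\bullet(\Phi)$ is the homology of a finite free $A[\pi]$-complex $C(\Phi)$ with basis $\mathcal B$. Explicitly, let $\bar C$ be the $A$-complex obtained from $C$ by setting all $y_j=1$. A term $\chi^vc'$ in the boundary of $c$ in $\bar C$ becomes
$$\chi^v\,\pi^{\Phi(c)-\Phi(c')-\omega_\Phi(v)}\,c'$$
in $C(\Phi)$.

We use the determinant of a based, generically exact, finite free complex [GKZ, Appendix A]. Over a discrete valuation ring, its order is the alternating sum of the lengths of the homology modules. The only homology of $\bar C$ is $\Bbbk$, which is supported in codimension two in $\operatorname{Spec}A$. So the determinant of $\bar C$ is a unit of $A$, that is, a scalar multiple of a monomial.

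After inverting $\pi$, the complex $C(\Phi)$ arises from $\bar C$ by substituting $\chi^v\pi^{-\omega_\Phi(v)}$ for $\chi^v$ and rescaling each $c$ by $\pi^{\Phi(c)}$. Therefore it is generically exact, and there is an element $v_0\in L_0$, independent of $\Phi$, with
$$\iota(\Phi)=\sum_{c\in\mathcal B}(-1)^{i(c)}\Phi(c)+\omega_\Phi(v_0).\tag{1.4}$$
The right side is additive in $\Phi$.

(b) Let $\Phi(\sigma)$ be the $j$th coordinate of $p(\sigma)$. Every $\Delta(\Phi,\eta)$ is then a full simplex on a non-empty set. So $\pi$ acts bijectively on the finitely generated module $\mathbf H_\bullet(\Phi)$, and Nakayama's Lemma gives $\iota(\Phi)=0$. By (a), the labeling $|p(\sigma)|$ has index zero. This labeling has the same linear form as $\tau$. Hence (1.4) gives
$$\iota(\tau)=\sum_{c\in\mathcal B}(-1)^{i(c)}\big(\beta(c)-|p(c)|\big)^+.$$

Give $y_1,y_2,y_3$ degree $1$ and $y_4$ degree $-1$. The module $M/y_4M$ has one basis monomial, of degree $o(z)$, for each $z$ at which $o$ is defined. It is resolved over $\Bbbk[y_1,y_2,y_3]$ by $C/y_4C$. Therefore
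$$\sum_ih(i)\zeta^i=(1-\zeta)^{-3}\sum_{c\in\mathcal B}(-1)^{i(c)}\zeta^{|p(c)|-\beta(c)}.$$
Multiply by $1-\zeta$ and take the coefficient of $\zeta^{-1}$. The result is $N=\iota(\tau)$. ∎

If $m\Phi$ is a labeling for some integer $m>0$, we put $\iota(\Phi)=\iota(m\Phi)/m$. By (a), this is well defined and additive.

## 2. Potentials and planar nerves

We now single out labelings whose complexes $\Delta(\Phi,\eta)$ are homotopy equivalent to open subsets of the plane. Proposition 2.2 bounds their index from below, and Proposition 2.4 shows how to write $\tau$ as a sum of two of them.

Retain Data 1.1, and put
$$X_\sigma=\{z\in\mathbb R^3\mid z\ge p(\sigma),\ |z|\ge\beta(\sigma)\},\qquad F_\sigma=\{z\in X_\sigma\mid |z|=\tau(\sigma)\}.$$
Then $X_\sigma=\bigcap_{\lambda\in\sigma}X_\lambda$, and every point of $X_\sigma$ lies above a point of $F_\sigma$. If $|p(\sigma)|\ge\beta(\sigma)$, then $F_\sigma$ is a point. Otherwise it is a triangle contained in $F_\lambda$, for any $\lambda\in\sigma$ with $\beta(\lambda)=\beta(\sigma)$.

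**Definition 2.1.** A *potential* is a function $\varphi:\mathbb R^3\to\mathbb R$ such that:

1. $0\le\varphi(z')-\varphi(z)\le|z'|-|z|$ whenever $z\le z'$;
2. $\varphi$ is constant on each $F_\lambda$;
3. for $v\in L_0$, the difference $\varphi(z+v)-\varphi(z)$ is a linear form in $v$, independent of $z$;
4. the values of $\varphi$ on the sets $F_\sigma$ lie in $\frac1m\mathbb Z$, for some integer $m>0$.

A potential is continuous and is constant on each $F_\sigma$. Call this constant $\Phi(\sigma)$. It is the minimum of $\varphi$ on $X_\sigma$, so $m\Phi$ is a labeling. The function $|z|-\varphi(z)$ is also a potential, and it yields $\tau-\Phi$.

**Proposition 2.2.** *Let $\Phi$ come from a potential, and let $r:\Lambda\to\Lambda$ be an $L_0$-equivariant map without periodic points. Then*
$$\iota(\Phi)\ \ge\ -\sum_{\lambda\in\Lambda/L_0}\big(\Phi(\{\lambda,r\lambda\})-\Phi(\lambda)\big).$$

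The proof relies on the following lemma.

**Lemma 2.3.** *If $\Phi$ comes from a potential $\varphi$, then $H_i(\Delta(\Phi,\eta);\Bbbk)=0$ for all $i\ge2$ and all $\eta\in\frac1m\mathbb Z$.*

*Proof.* Put $\epsilon=1/(6m)$ and $\mathbf 1=(1,1,1)$. Consider the open sets
$$Y_\sigma=\{z\mid z+\epsilon\mathbf 1\in\operatorname{int}X_\sigma,\ \ \varphi(z)<\eta+3\epsilon\}=\bigcap_{\lambda\in\sigma}Y_\lambda.$$
If $z\in Y_\sigma$, then $\Phi(\sigma)\le\varphi(z+\epsilon\mathbf 1)<\eta+\frac1m$. Hence $\Phi(\sigma)\le\eta$.

Conversely, suppose $\Phi(\sigma)\le\eta$. Then $Y_\sigma$ contains the non-empty convex set
$$\{z\mid z+\epsilon\mathbf 1\in\operatorname{int}X_\sigma,\ \ |z+\epsilon\mathbf 1|<\tau(\sigma)+\epsilon\}.$$
Move each $z\in Y_\sigma$ straight toward $p(\sigma)-\epsilon\mathbf 1$ until $|z+\epsilon\mathbf 1|\le\tau(\sigma)+\epsilon/2$. This motion lowers all coordinates, so it stays in $Y_\sigma$, and it ends in the convex set. Thus $Y_\sigma$ is contractible.

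By the Nerve Theorem [Ha, Corollary 4G.3], $\Delta(\Phi,\eta)$ is homotopy equivalent to $Y=\bigcup_\lambda Y_\lambda$. The open set $Y$ is the intersection of an upward closed set with a downward closed set. So each line parallel to $\mathbf 1$ meets $Y$ in an interval. The projection of $Y$ along $\mathbf 1$ therefore has convex fibers. It admits a continuous section, by a partition of unity, and hence is a homotopy equivalence onto an open subset of the plane. ∎

*Proof of Proposition 2.2.* Multiplying by $m$, we may treat $\Phi$ as integer-valued. By Lemma 2.3,
$$\iota(\Phi)\ge-\operatorname{length}_V(\mathbf H_0(\Phi)\otimes V).$$
The module $\mathbf H_0(\Phi)$ is generated by the classes $[\lambda]$, and $[\lambda+v]=\chi^v[\lambda]$. The edge $\sigma=\{\lambda,r\lambda\}$ gives the relation
$$\pi^{\Phi(\sigma)-\Phi(\lambda)}[\lambda]=\pi^{\Phi(\sigma)-\Phi(r\lambda)}[r\lambda].$$
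Taking one such relation for each orbit, we obtain a square matrix.

Its determinant is a product. An orbit that is not on a cycle of $r$ in $\Lambda/L_0$ contributes $\pi^{\Phi(\sigma)-\Phi(\lambda)}$. A cycle contributes a factor $\pi^j-\chi^u\pi^{j'}$, where $j$ is the sum of $\Phi(\sigma)-\Phi(\lambda)$ along the cycle. Here $u\ne0$, since $r$ has no periodic point in $\Lambda$. So this factor has order at most $j$. The order of the determinant bounds the length of $\mathbf H_0(\Phi)\otimes V$. ∎

**Proposition 2.4.** *Let $\omega:\Lambda\to\frac1m\mathbb Z$ be such that $\omega(\lambda+v)-\omega(\lambda)$ is a linear form in $v\in L_0$, independent of $\lambda$. Assume that*
$$\omega(\mu)-\omega(\lambda)\le\tau(\{\lambda,\mu\})-\beta(\lambda)\qquad\text{for all }\lambda,\mu\in\Lambda.\tag{2.5}$$
*Then $\tau=\Phi_1+\Phi_2$, where $\Phi_1$ and $\Phi_2$ come from potentials and*
$$\Phi_1(\sigma)\ge\omega(\lambda),\qquad\Phi_2(\sigma)\ge\beta(\lambda)-\omega(\lambda)\qquad\text{whenever }\lambda\in\sigma.\tag{2.6}$$
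*In particular, $N=\iota(\Phi_1)+\iota(\Phi_2)$.*

*Proof.* Define
$$\varphi(z)=\inf_{\lambda\in\Lambda}\Big(\omega(\lambda)-\beta(\lambda)+\max\{|z\vee p(\lambda)|,\beta(\lambda)\}\Big).$$
Each term satisfies condition (1) of Definition 2.1. If $z\in X_\mu$, then the maximum is at least $\tau(\{\lambda,\mu\})$. So (2.5) gives $\varphi(z)\ge\omega(\mu)$. The term $\lambda=\mu$ gives $\varphi(z)\le\omega(\mu)+|z|-\beta(\mu)$.

These bounds show that $\varphi$ is finite on $X_\mu$, hence everywhere, and that it satisfies (1). If $F_\mu$ is not a point, then $|z|=\beta(\mu)$ on $F_\mu$, and so $\varphi=\omega(\mu)$ there. Condition (3) is clear, and (4) holds because each $F_\sigma$ contains an integer point.

Let $\Phi_1$ and $\Phi_2$ come from $\varphi$ and $|z|-\varphi$. The two bounds are (2.6). The last assertion follows from Proposition 1.3. ∎

## 3. Ideals generated by three of the four generators

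We first apply Sections 1 and 2 in a situation where no error terms occur.

**Theorem 3.1.** *The Hilbert function of the ideal $I=(x_1,x_2,x_3)$ of $R$ is non-decreasing.*

The function $\omega$ of Proposition 2.4 is supplied by the next lemma, which is used again in Section 4. Call a function $\delta:L\to\mathbb N$ *tame* if it has the following two properties.

- The lattice $L$ is a finite union of pieces. Each piece consists of the points of a coset of a subgroup of finite index that lie in a rational polyhedron. On each piece, $\delta$ is a maximum of finitely many rational affine functions.
- For all $u,v\in L$, one has $\delta(v)\le\lim_{j\to\infty}\delta(u+jv)/j$.

**Lemma 3.2.** *Let $\delta$ be tame. There exist a rational linear form $\omega$ on $L$ with $\omega\le\delta$, and non-zero vectors $v,v'\in L$ with $\omega(v)=\delta(v)$ and $\omega(v')=\delta(v')$, such that one of the following holds:*

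(a) *$v=v'$ and $v_4=0$;*

(b) *$v$ and $v'$ are linearly independent and $v_4>0>v'_4$.*

*Proof.* The integer points of a rational polyhedron form finitely many translates of a finitely generated monoid [Sc, §16.2]. So the set $E=\{(v,j)\in L\times\mathbb Z\mid j\ge\delta(v)\}$ is a finite union of sets $e_0+\mathbb Ne_1+\dots+\mathbb Ne_l$. By the second property of tameness, every $e_i$ lies in $E$. Hence the condition $\omega\le\delta$ is equivalent to finitely many of the inequalities $\omega(v)\le\delta(v)$. It defines a rational polytope containing $0$.

Fix a non-zero $u\in L_0$, and let $\omega$ be a vertex at which $\omega(u)$ is largest. By linear programming duality, $u$ is a positive combination of non-zero vectors on which $\omega=\delta$. If one of them has fourth coordinate zero, then (a) holds. Otherwise both signs occur among the fourth coordinates. The vectors do not all lie on one line, since $u\ne0$ and $u_4=0$. So two of them satisfy (b). ∎

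**Data 3.3.** Let $\nu>0$ generate the group $\{v_4\mid v\in L\}$. Fix $J\ge\nu-1$ and $0\le\rho<\nu$. The *layer* of $\lambda\in L$ is $q(\lambda)=\rho-\lambda_4$. Put
$$\Lambda=\{\lambda\in L\mid0\le q(\lambda)\le J\}.$$
Each layer $q\equiv\rho\pmod\nu$ in this range is a single $L_0$-orbit. Adding a vector $v\in L$ lowers the layer by $v_4$.

The fourth coordinates of the factorizations of an element $\gamma\in\Gamma$ are congruent modulo $\nu$. Suppose they are congruent to $\rho$. Then $\gamma$ determines a class $z\in\mathbb Z^3/L_0$ by
$$n_1z_1+n_2z_2+n_3z_3=\gamma-n_4\rho.$$
The factorizations of $\gamma$ with $u_4\le J$ are exactly the vectors $(z-\bar\lambda,\,q(\lambda))$ with $\lambda\in\Lambda$ and $\bar\lambda\le z$. We always apply Sections 1 and 2 to each $\rho$ separately and add the results. In this way every layer $0,\dots,J$ is counted once.

*Proof of Theorem 3.1.* Fix $t\ge1$ and put $s=t+1$. Define
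$$\delta(v)=\max\{0,\ |\bar v|,\ |\bar v^+|-s\}.$$
The limit of $\delta(u+jv)/j$ is $|\bar v^+|$, so $\delta$ is tame. Take $\omega,v,v'$ from Lemma 3.2. Put $w=1$ in case (a) and $w=v_4-v'_4$ in case (b).

Choose $c>0$ with $cn_4\in\langle n_1,n_2,n_3\rangle$. Choose $J\ge c-1$ so that $w$ divides $J+1$. Adopt Data 3.3, and put
$$p(\lambda)=\bar\lambda,\qquad\beta(\lambda)=|\bar\lambda|+s.$$
The $I$-adic order of $\xi^\gamma$ is the largest value of $|\bar u|$ among the factorizations $u$ of $\gamma$. This value is attained with $u_4<c$, so it equals $o(z)+s$. Consequently the sum of the numbers $N$ over all $\rho$ is $H_I(t)-H_I(t-1)$.

For $\lambda,\mu\in\Lambda$ we have $\tau(\{\lambda,\mu\})-\beta(\lambda)=\delta(\mu-\lambda)$. Thus Proposition 2.4 applies to $\omega$. Since $\tau(\lambda)=\beta(\lambda)$, the inequalities (2.6) force
$$\Phi_1(\lambda)=\omega(\lambda),\qquad\Phi_2(\lambda)=\beta(\lambda)-\omega(\lambda).$$

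In case (a), put $r\lambda=\lambda+v$. In case (b), put
$$r\lambda=\begin{cases}\lambda+v,&\text{if the remainder of }q(\lambda)\text{ modulo }w\text{ is at least }v_4,\\ \lambda+v',&\text{otherwise.}\end{cases}\tag{3.4}$$
This map permutes each block of $w$ consecutive layers, so it is a bijection of $\Lambda$. It has no periodic point, because no non-trivial non-negative combination of $v$ and $v'$ is zero.

For $\sigma=\{\lambda,r\lambda\}$, the choice of $v$ and $v'$ gives
$$\tau(\sigma)=\beta(\lambda)+\omega(r\lambda)-\omega(\lambda)=\Phi_1(r\lambda)+\Phi_2(\lambda).$$
Hence $\Phi_1(\sigma)=\Phi_1(r\lambda)$ and $\Phi_2(\sigma)=\Phi_2(\lambda)$. Apply Proposition 2.2 to $\Phi_1$ with the map $r^{-1}$, and to $\Phi_2$ with the map $r$. Both indices are non-negative, so $N\ge0$. ∎

**Remark.** The proof does not use the minimality of the generators. If $n_4\in\langle n_1,n_2,n_3\rangle$, it recovers the monomial case of Elias's theorem [E].

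## 4. The Hilbert function of the maximal ideal

For the maximal ideal $\mathfrak m$, the triangles $F_\lambda$ shrink as the layer increases. In this section we use a relation of degree $d$ to control the resulting error. Observation 4.2 reduces the problem to the case in which one variable divides all equations of the tangent cone of degree at most $t$. Proposition 4.4 treats that case.

**Theorem 4.1.** *Let $H$ be the Hilbert function of $R$, and let $d$ be the initial degree of $I^*$.*

(a) *For every $t\ge1$, one has $H(t-1)-H(t)\le d(d-1)$.*

(b) *If $d=2$, then $H$ is non-decreasing.*

A *relation of order $n$* is a non-zero vector $v\in L$ with $|v|\le0$ and $|v^+|=n$. A monomial $X^u$ maps to a basis element of $G$ if $u$ is a longest factorization, and to zero otherwise. So $d$ is the least order of a relation.

**Observation 4.2.** *For each $t\ge1$, either $H(t-1)-H(t)\le\binom{d-1}2$, or $t\ge d$ and the generators can be renumbered so that*
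$$\text{every relation }v\text{ of order at most }t\text{ has }|v|<0\text{ and }v_4\ge1.\tag{4.3}$$

*Proof.* If $I^*_t$ contains no monomial, then $X_1:G_{t-1}\to G_t$ is injective and $H(t)\ge H(t-1)$. So assume that $I^*_t$ contains a monomial. Then $t\ge d$, and the greatest common divisor of $I^*_t$ is a monomial.

Suppose this divisor is not constant, and say $X_4$ divides it. Then $X_4$ divides every form of degree at most $t$ in $I^*$. A relation $v$ with $|v|=0$ puts $X^{v^+}-X^{v^-}$ in $I^*$, and this binomial is not divisible by $X_4$. A relation with $|v|<0$ puts $X^{v^+}$ in $I^*$. This proves (4.3).

Otherwise $I^*$ contains coprime forms of degrees $d$ and $t$. Let $f_1,f_2$ be general linear combinations of $x_1,\dots,x_4$, and put $e=\operatorname{length}(R/f_1R)$. The module $\mathfrak m^{n+1}/f_1\mathfrak m^n$ has length $e-H(n)$. Multiplication by $f_2$ maps $\mathfrak m^t/f_1\mathfrak m^{t-1}$ to $\mathfrak m^{t+1}/f_1\mathfrak m^t$. Therefore
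$$H(t-1)-H(t)\le\operatorname{length}\frac{\mathfrak m^{t+1}}{(f_1,f_2)\mathfrak m^t}\le\sum_{n>t}\dim\big(G/(f_1,f_2)G\big)_n.$$
The ring $G/(f_1,f_2)G$ is a quotient of a complete intersection of degrees $d$ and $t$ in two variables. So the last sum is at most $(d-2)+\dots+1=\binom{d-1}2$. ∎

Assume (4.3). For $T\ge0$, let $H^T(n)$ be the number of monomials $X^u\notin I^*$ of degree $n$ with $u_4\le T$. Suppose a factorization has length $n\le t$. By (4.3), any other factorization of the same element of length at least $n$ is strictly longer and has smaller fourth coordinate. This has two consequences for $n\le t$. First, $H^t(n)=H(n)$. Second, $H^T(n)$ counts the elements of $\Gamma$ whose longest factorization with $u_4\le T$ has length $n$.

**Proposition 4.4.** *Assume (4.3). Let $g$ be a relation of order at most $t$, and put $a=g_4$ and $b=|\bar g^+|$. If $a\le T\le t$, then*
$$H^T(t-1)-H^T(t)\ \le\ (a-1)(a+2b)+\sum_{q=a}^T(q+b-t-1)^+.$$

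*Proof.* Put $s=t+1$ and $\kappa(q)=\lceil(q-T)/a\rceil^+$. Adopt Data 3.3, with $J\ge T$ to be chosen later, and put
$$p(\lambda)=\bar\lambda+\kappa(q(\lambda))\,\bar g^+,\qquad\beta(\lambda)=|\bar\lambda|+s-q(\lambda).$$
Note that $\beta(\mu)-\beta(\lambda)=|\mu-\lambda|$. If $q(\lambda)>T$, then
$$p(\lambda+g)\le p(\lambda),\qquad\beta(\lambda+g)<\beta(\lambda).$$
So the layers beyond $T$ do not affect the function $o$. It follows that the sum of the numbers $N$ over all $\rho$ is $H^T(t)-H^T(t-1)$.

For $\lambda$ of layer $q\ge a$, we also obtain
$$\tau(\{\lambda,\lambda+g\})-\tau(\lambda)=\begin{cases}(q+b-s)^+,&\text{if }q\le T,\\0,&\text{if }q>T.\end{cases}\tag{4.5}$$
Let $B$ be the sum of these numbers over all layers $q\ge a$. It is the sum that appears in the statement.

*Step 1: the linear form.* Let $v=\mu-\lambda$ and $n=\min\{q(\lambda),q(\mu)\}$. Then $\tau(\{\lambda,\mu\})-\beta(\lambda)=\delta_n(v)$, where
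$$\delta_n(v)=\max\Big\{0,\ |v|,\ \big|\kappa(v_4^++n)\bar g^+\vee\big(\bar v+\kappa(v_4^-+n)\bar g^+\big)\big|+v_4^++n-s\Big\}.$$
Put $\delta=\delta_0$. The formula shows that
$$\delta_n\ge\delta,\qquad\delta_n(-v)=\delta_n(v)-|v|,\qquad\delta(g)=0.$$
It also shows that
$$\delta_n\le\delta+n+b\qquad\text{for }1\le n<a,\tag{4.6}$$
because $\kappa$ grows by at most one over such an interval.

The function $\delta$ is tame. Indeed, divide $L$ according to the sign of $v_4$, its residue modulo $a$, and whether $-T\le v_4\le T$. On each piece, $\kappa(v_4^\pm)$ is affine. The limit of $\delta(u+jv)/j$ is obtained from the formula for $\delta(v)$ by deleting $-s$ and replacing $\kappa(q)$ with $q/a$. Since $T\ge a$, we have $\kappa(q)\le q/a$. So this limit is at least $\delta(v)$.

Take $\omega,v,v'$ from Lemma 3.2, and choose $J\ge T+a+v_4-v'_4$. Since $\omega\le\delta\le\delta_n$, Proposition 2.4 provides $\Phi_1$ and $\Phi_2$.

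Consider an edge $\sigma=\{\lambda,\mu\}$ with $\omega(\mu-\lambda)=\delta(\mu-\lambda)$. Define its *excess* to be
$$\operatorname{ex}(\sigma)=\delta_n(\mu-\lambda)-\delta(\mu-\lambda)=\tau(\sigma)-\beta(\lambda)-\omega(\mu-\lambda).$$
From (2.6) and $\tau=\Phi_1+\Phi_2$ we get
$$\Phi_1(\sigma)-\Phi_1(\mu)\le\operatorname{ex}(\sigma),\qquad\Phi_2(\sigma)-\Phi_2(\lambda)\le\operatorname{ex}(\sigma).\tag{4.7}$$

We now apply Proposition 2.2 to each $\Phi_i$ with a suitable map $r_i$. Call the total of the two resulting sums, taken over all $\rho$, the *cost*. It suffices to show that the cost is at most $(a-1)(a+2b)+B$.

*Step 2: $v$ is not a positive multiple of $g$, and $v'$ is not a positive multiple of $-g$.* On layers $q<a$, put $r_1\lambda=\lambda-v$ and $r_2\lambda=\lambda+v'$. On layers $q\ge a$, put $r_1\lambda=r_2\lambda=\lambda+g$. The assumption of this step ensures that neither map has a periodic point.

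By (4.5), the layers $q\ge a$ contribute $B$ to the cost. Each of the two edges chosen in a layer $q<a$ has $n=q$. So (4.6) and (4.7) bound the contribution of these layers by
$$2\sum_{n=1}^{a-1}(n+b)=(a-1)(a+2b).$$

*Step 3: the remaining cases.* These occur only in case (b) of Lemma 3.2.

If $v$ is a positive multiple of $g$, then $\omega(v)=\delta(v)\ge0$ forces $\omega(g)=0=\delta(g)$. So we may take $v=g$. If $v'$ is a positive multiple of $-g$, then $\omega(v')-|v'|=\delta(-v')\ge0$ forces $\omega(-g)=|{-g}|=\delta(-g)$. So we may take $v'=-g$.

Put $w=v_4-v'_4$, which exceeds $a$. Let $r$ be the permutation (3.4) of the layers $0,\dots,w-1$. On these layers put $r_1=r^{-1}$ and $r_2=r$. On all later layers put $r_1\lambda=r_2\lambda=\lambda+g$. Again there are no periodic points.

Write $\sigma_\lambda=\{\lambda,r\lambda\}$. The function $\Phi_1-\omega$ is $L_0$-invariant, and $r$ permutes the orbits. Hence the first $w$ layers contribute
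$$\sum_\lambda\big(\tau(\sigma_\lambda)-\tau(\lambda)-\omega(r\lambda-\lambda)\big)=\sum_\lambda\operatorname{ex}(\sigma_\lambda)-\sum_\lambda\big(\tau(\lambda)-\beta(\lambda)\big).$$

Exactly $a$ of the edges $\sigma_\lambda$ are not parallel to $g$, and they have $n=0,\dots,a-1$. By (4.6), their total excess is at most $\sum_{n=1}^{a-1}(n+b)$.

The other edges are $\{\mu,\mu+g\}$, one for each layer $a\le q(\mu)<w$. In either orientation, such an edge has excess $\tau(\{\mu,\mu+g\})-\beta(\mu)$. Subtracting $\tau(\mu)-\beta(\mu)$ leaves the quantity (4.5). The remaining subtracted terms are non-negative. Adding the layers $q\ge w$, we find that the cost is at most $\sum_{n=1}^{a-1}(n+b)+B$. ∎

*Proof of Theorem 4.1.* Fix $t$. By Observation 4.2, we may assume that $t\ge d$ and that (4.3) holds. Let $g$ be a relation of order $d$, so that $a\ge1$ and $a+b=d$. Proposition 4.4 with $T=t$ gives
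$$H(t-1)-H(t)\le(a-1)(a+2b)+\binom b2\le d(d-1).$$
This proves (a).

Let $d=2$. If $a=1$, then the middle expression is zero. If $a=2$, then $X_4^2\in I^*$, so $H(n)=H^1(n)$ for $n\le t$. There are two possibilities.

If some relation of order at most $t$ has fourth coordinate $1$, apply Proposition 4.4 to it with $T=1$. For that relation $b\le t-1$, so the bound is zero.

If there is no such relation, then no monomial of degree at most $t$ with $u_4\le1$ lies in $I^*$. In that case $H(n)=(n+1)^2$ for $n\le t$. This proves (b). ∎

**Example 4.8.** The Hilbert function is non-decreasing whenever three of the generators are in arithmetic progression, whatever the fourth generator is. It is also non-decreasing for every semigroup minimally generated by $6q,7q,15q,n$, because $2\cdot15q=5\cdot6q$. The case $n=6q+7$ appears in [AMS].

**Remark 4.9.** The errors in Theorem 4.1(a) have three sources: the cokernel in Observation 4.2, the sum $B$, and the excess (4.6). A proof of monotonicity for all $d$ along these lines would have to compensate for them using the first homology that we discarded. We have not been able to do this, and we know of no four-generated semigroup whose Hilbert function decreases.
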